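\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A second bound in Snyder's problem]{Bounding group orders by large character degrees: a sharp second bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character degrees, Gagola characters, Camina pairs, perfect codes}
\subjclass[2020]{Primary 20C15}

\begin{abstract}
Let $G$ be a finite group with an irreducible character of degree $d>1$, and write $|G|=d(d+e)$. It is known that $|G|\le e^4-e^3$ when $e>1$. We prove that $|G|\le (e^2-1)^2/16$ unless $(d,e)$ belongs to one of two explicit families or is one of three further pairs. All of the exceptions occur, and the new bound is attained for infinitely many $e$. We also show that a nonsolvable group attaining the bound $e^4-e^3$ exists if and only if $e$ is $16$ or $25$. As a by-product, we prove the bound $e^4-e^3$ without the classification of finite simple groups.
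\end{abstract}

\maketitle

\section{Introduction}

In this paper $G$ is a finite group, $\chi$ is an irreducible character of $G$ of degree $d>1$, and $e$ is the positive integer defined by $|G|=d(d+e)$. The groups with $e=1$ are the $2$-transitive Frobenius groups \cite{Berk}, and their orders are unbounded.

For $e>1$, Snyder \cite{Snyder} discovered that $|G|$ is bounded in terms of $e$. Isaacs \cite{Isaacs} obtained a bound of the form $Be^6$, and pointed out that $|G|=e^4-e^3$ occurs for every prime power $e$. Durfee and Jensen \cite{DuJe} lowered the bound to $e^6-e^4$. Lewis \cite{Lewis} proved that $|G|<e^4+e^3$ in general, and that $|G|\le e^4-e^3$ if $G$ has a nontrivial abelian normal subgroup. Hung, Lewis and Schaeffer Fry \cite{HLS} removed this hypothesis, using the classification of finite simple groups. The possible values of $d$ have been listed for $e\le 11$; see Sambale \cite{Sambale}.

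We show that $e^4-e^3$ is an isolated value. Apart from exceptions that we determine completely, the bound can be divided by about $16$.

\begin{thm}\label{main}
If $e>1$, then $d\le (e-1)^2/4$, and so
$$
|G|\le \frac{(e^2-1)^2}{16},
$$
unless one of the following holds:
\begin{enumerate}
\item $e$ is a prime power, $d=e^2-e$, and $|G|=e^4-e^3$;
\item $e\ge 4$ is a power of $2$, $d=e^2/2-e$, and $|G|=(e^4-2e^3)/4$;
\item $(d,e)$ is $(2,3)$, $(3,4)$ or $(18,9)$.
\end{enumerate}
Every pair $(d,e)$ in this list occurs. There is a group with $d=(e-1)^2/4$ if and only if $e=2q-1$ for a prime power $q>2$.
\end{thm}

\begin{cor}\label{notpp}
If $e>1$ is not a prime power, then $|G|\le (e^2-1)^2/16$. This is best possible for infinitely many such $e$.
\end{cor}

We do not determine the largest order for each individual $e$. The group ${\rm AGL}_1(q)\times{\rm AGL}_1(r)$ has $d=(q-1)(r-1)$ and $e=q+r-1$, so that question appears to involve the representations of $e+1$ as a sum of two prime powers.

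It was asked in \cite{HLS} whether the groups with $|G|=e^4-e^3$ are solvable. Jensen and Lewis \cite{JeLe} classified these groups when $e$ is a prime or is $4$, $9$ or $25$, and showed that two of those with $e=25$ are not solvable. We settle the question for every $e$.

\begin{thm}\label{extremal}
A nonsolvable group with $|G|=e^4-e^3$ exists if and only if $e=16$ or $e=25$. The only nonabelian composition factor of such a group is $A_5$.
\end{thm}

We have not found the example with $e=16$ in the literature.

An irreducible character that vanishes on all but two conjugacy classes is called a {\it Gagola character}, after \cite{Gagola}. Theorem \ref{main} follows from two results, according to whether or not $\chi$ is such a character.

\begin{thm}\label{nongagola}
Suppose that $\chi$ is not a Gagola character and that $d\ge (e-1)^2/4$. Then either $(d,e)$ is $(2,3)$ or $(3,4)$, or $d=(q-1)^2$ and $e=2q-1$ for a prime power $q$.
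\end{thm}

\begin{thm}\label{gagola}
Suppose that $\chi$ is a Gagola character and $e>1$, and let $N$ be the minimal normal subgroup of $G$. Then $|N|$ divides $e$. If $e=3|N|$, then $|N|=3$.
\end{thm}

The first assertion of Theorem \ref{gagola} is the main technical theorem of \cite{Lewis}. We give a short proof of it by the Frobenius--Schur indicator, because the later sections need the extra information that this proof supplies. The critical case of Theorem \ref{nongagola} leads to perfect $2$-error-correcting codes. The classification of finite simple groups enters Theorem \ref{nongagola} through Lemma \ref{simple}, and Theorem \ref{extremal} through Lemma \ref{list}. In the last section we prove the bound $e^4-e^3$ without it.

\section{Gagola pairs}

By \cite[Section 2]{Gagola}, $\chi$ is a Gagola character if and only if $G$ has an elementary abelian normal $p$-subgroup $N$ such that $\chi$ is the only irreducible character whose kernel does not contain $N$. In that case $N$ is the unique minimal normal subgroup of $G$, and as in \cite{Lewis} we call $(G,N)$ a {\it $p$-Gagola pair}. For such a pair we always write
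$$
q=|N|=p^k,\qquad Q={\bf O}_p(G),\qquad L=G/Q .
$$
The following facts are due to Gagola.

\begin{lemma}\label{basic}
Let $(G,N)$ be a $p$-Gagola pair.
\begin{enumerate}
\item $d=e(q-1)$ and $|G|=qe^2(q-1)$. The character $\chi$ is $-e$ on $N\setminus\{1\}$ and $0$ outside $N$.
\item $N\setminus\{1\}$ is a conjugacy class. If $x\notin N$, then all elements of $xN$ are conjugate.
\item $C_N(g)=1$ for every $p'$-element $g\ne1$. Also, $e$ is a power of $p$, and $Q=C_G(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character $d\chi$ is the difference of the regular characters of $G$ and $G/N$, which gives (1). Every irreducible character is constant on each of the sets in (2), which gives (2). If $g\neq 1$ is a $p'$-element and $z\in C_N(g)$, then $gz$ is conjugate to $g$, so $z=1$. Hence the centralizer of a nonidentity element of $N$ is a $p$-group. Its order is $qe^2$, and (3) follows.
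\end{proof}

For $x\notin N$, let $D(x)$ be the stabilizer of $xN$ under conjugation. It is transitive on $xN$, so $|D(x):C_G(x)|=q$. If $x\in Q$, then $g\mapsto[x,g]$ is a homomorphism from $D(x)\cap Q$ to $N$.

Next we construct the groups in conclusion (2) of Theorem \ref{main}.

\begin{lemma}\label{example2}
For every $q=2^k\ge 2$ there is a group with $e=2q$ and $d=e(q-1)$.
\end{lemma}

\begin{proof}
Let $\Tr$ be the trace from $\F_q$ to $\F_2$, and choose $\gamma$ with $\Tr(\gamma^{-2})=1$. On $E=\F_q\oplus\F_2$ define the biadditive map
$$
\beta((x,a),(y,b))=\gamma\sqrt{xy}+ay+bx\in\F_q .
$$
Let $c\ne0$, and suppose that $(x,a)$ is in the radical of the form $\Tr(c\beta)$. Taking $b=0$ gives $\Tr((c^2\gamma^2x+ac)y)=0$ for all $y$, so $cx=a\gamma^{-2}$. Taking $(y,b)=(0,1)$ gives $a=\Tr(cx)=0$. Thus the form is nondegenerate.

Make $P=E\times E\times\F_q$ into a group by
$$
(v,w,z)(v',w',z')=(v+v',\,w+w',\,z+z'+\beta(v,w')).
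$$
By nondegeneracy, each nonprincipal character of the central subgroup $\F_q$ lies under a unique irreducible character of $P$, of degree $2q$. The group $\F_q^\times$ acts on $P$ by multiplying the three $\F_q$-coordinates, and it permutes these $q-1$ characters regularly. Hence $P\rtimes\F_q^\times$, which has order $4q^3(q-1)$, has an irreducible character of degree $2q(q-1)$.
\end{proof}

We can now deduce Theorem \ref{main} from Theorems \ref{nongagola} and \ref{gagola}.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{notpp}]
Suppose that $4d\ge(e-1)^2$. If $\chi$ is not a Gagola character, apply Theorem \ref{nongagola}. Otherwise $d=e(q-1)$, and the inequality reads $4eq\ge(e+1)^2$. It is strict, since $e>1$ is coprime to $e+1$, and it implies $e<4q$. By Theorem \ref{gagola}, we have $e=q$, or $e=2q$ with $p=2$, or $(q,e)=(3,9)$. These give (1), (2) and $(d,e)=(18,9)$.

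The pairs in (1) occur by \cite{Isaacs}, and those in (2) by Lemma \ref{example2}. For (3), take the Frobenius groups of orders $10$ and $21$, and the extraspecial group of order $3^5$ and exponent $3$ extended by an involution that inverts its center. The group ${\rm AGL}_1(q)\times{\rm AGL}_1(q)$ has $d=(q-1)^2$ and $e=2q-1$. If $q$ is one of the infinitely many primes congruent to $8$ modulo $15$, then $15$ divides $e$. This proves the corollary.
\end{proof}

\section{Involutions}

Here $(G,N)$ is a $p$-Gagola pair. Since $\chi$ is real, $\sum_{g\in G}\chi(g^2)=\pm|G|$. We evaluate this sum, first for odd $p$.

When $p$ is odd, $|G|$ is even, and we fix the following notation: $y$ is an involution of $G$, and
$$
C=C_G(y),\qquad U=C\cap Q,\qquad I=\{x\in Q\mid x^y=x^{-1}\}.
$$
Such an involution is also used in \cite{Lewis} and \cite{JeLe}.

\begin{lemma}\label{odd}
Suppose that $p$ is odd.
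\begin{enumerate}
\item $G=QC$, $N\subseteq I$, $|I|=qe$, $|C|=e(q-1)$ and $|U|=e/|L|_p$.
\item If $x\in I\setminus N$, then $C\cap D(x)$ is transitive on $xN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every involution inverts $N$, and so lies in $yQ$. By Sylow's theorem in $Q\langle y\rangle$, the involutions form a single class $X=yI$, and $G=QC$. If $g\notin N$ and $g^2\in N$, then $gN$ contains an involution, so $g$ is an involution by Lemma \ref{basic}(2). Therefore
$$
\pm|G|=\sum_{z\in N}\chi(z^2)+d|X|=d|X| .
$$
Thus $|X|=qe$ and $|C|=d$. Since $L\cong C/U$, we have (1).

As $C\cap N=1$, the character $\chi$ vanishes on $C\setminus\{1\}$, and $[\chi_C,1_C]=1$. Hence $(1_C)^G=(1_{CN})^G+\chi$. These are the permutation characters on $X$ and on the set of $N$-orbits in $X$, and the $N$-orbits are the cosets $yxN$ with $x\in I$. Taking norms, we see that $C$ has exactly one more orbit on $X$ than on the set of these cosets. The coset $yN$ is $C$-invariant and contains at least two $C$-orbits. So every other orbit of $C$ on the cosets lies under a single orbit on $X$, which is (2).
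\end{proof}

For $p=2$ we use the following form of the Frattini argument; compare \cite[Lemma 6.1]{Lewis}.

\begin{lemma}\label{split}
Let $V$ be a normal $2$-subgroup of $E$, with $E/V$ dihedral of order $2m$ for an odd $m>1$. Let $T\le E$ have order $m$. If $C_V(T)=1$, then $E$ splits over $V$.
\end{lemma}

\begin{proof}
We have $E=VN_E(T)$ and $N_V(T)=C_V(T)=1$.
\end{proof}

The two parts of the next lemma are essentially Lemmas 6.2 and 6.3 of \cite{Lewis}, where the first is traced to \cite{Isaacs}.

\begin{lemma}\label{even}
Suppose that $p=2$.
\begin{enumerate}
\item Every involution of $G/N$ lies in $Q/N$.
\item If $Q/N$ is not elementary abelian, then $2q$ divides $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Baer's theorem, an involution $gN$ outside $Q/N$ inverts an element of odd prime order in $G/N$. By Lemma \ref{split}, the coset $gN$ contains an involution. Then all of its elements are involutions, so $g$ centralizes $N$, contrary to $g\notin Q$.

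Now let $x\in Q$ with $x^2\notin N$. Since $N$ is central in $Q$ and has exponent $2$, the group $D(x)$ centralizes $x^2$. Thus $C_G(x)\le D(x)\le C_G(x^2)\le D(x^2)$, and $q^2$ divides $|G:C_G(x)|$. Also $C_G(x)$ contains $N\langle x\rangle$, whose order is a multiple of $4q$. Hence $4q^3$ divides $qe^2$.
\end{proof}

\begin{corollary}\label{divides}
If $e>1$, then $q$ divides $e$.
\end{corollary}

\begin{proof}
If $p$ is odd, then $I\neq N$, so $q$ divides $|C|=e(q-1)$ by Lemma \ref{odd}.

Let $p=2$. By Lemma \ref{even}, we may assume that $g^2\in N$ if and only if $g\in Q$. Squaring is constant on each coset of $N$ in $Q$. Let $a$ be the number of cosets with square $1$, and let $c$ be the number with square a given nonidentity element of $N$. By transitivity, $c$ does not depend on that element. Then
$$
\pm qde=\sum_{g\in G}\chi(g^2)=q\bigl(ad-(q-1)ce\bigr)=qd(a-c),
$$
and so $|Q:N|=a+(q-1)c=qc\pm e$. If $c>0$, then $|Q:N|$ is a power of $2$ that is at least $q$, and hence $q$ divides $e$. If $c=0$, then $Q$ is abelian and $|Q:N|=e>1$. For $x\in Q\setminus N$, the integer $q$ divides $|G:C_G(x)|$, which divides $|G:Q|=e(q-1)$.
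\end{proof}

\section{The case $e=3|N|$}

To finish the proof of Theorem \ref{gagola} we need an arithmetic lemma.

\begin{lemma}\label{digits}
Let $k\ge3$ be odd, and let $j$ divide both $k$ and $3^k-1$. Then for all integers $a,b,c\geq 0$, the sum $3^a+3^b$ is congruent to neither $0$ nor $3^c$ modulo $(3^k-1)/2j$.
\end{lemma}

\begin{proof}
Let $j=1$. The least residue of $2(3^a+3^b)$ modulo $3^k-1$ has exactly two nonzero digits in base $3$, while that of $2\cdot3^c$ has one. This gives the result.

Let $j>1$. Then $k\ge13$, since $k$ is coprime to $3^k-1$ for odd $k\le11$. Only the residues of $a,b,c$ modulo $k$ matter, and after multiplying by a power of $3$ we may assume $0\le a,b,c\le 2k/3$. The integers $3^a+3^b$ and $3^a+3^b-3^c$ are nonzero, the second because it is odd. Their absolute values are at most $2\cdot3^{2k/3}$, which is less than $(3^k-1)/2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gagola}]
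By Corollary \ref{divides}, it remains to exclude $e=3q$ with $q=3^k$ and $k\ge2$. Use the notation of Lemma \ref{odd}. For $\epsilon=\pm1$, let $Y^\epsilon$ be the direct sum of the $\epsilon$-eigenspaces of $y$ on the factors of a $G$-chief series of $Q/N$. These are $\F_3C$-modules, with $|Y^+|=|U|=3q/|L|_3$ and $|Y^-|=e=3^{k+1}$.

A Sylow $2$-subgroup of $C$ has $y$ as its only involution. If $k$ is even, this subgroup has order at least $8$, so $y$ is a square in $C$. But $y$ has determinant $-1$ on $Y^-$. Hence $k$ is odd.

Now $|L|$ is twice an odd number, so $L$ is solvable. By Huppert's theorem \cite{Huppert}, a solvable transitive linear group of odd dimension is a group of semilinear maps of a field. Thus $L\le\Gamma{\rm L}_1(q)$, and $|L|_3\le k<q$. The cyclic group $L\cap{\rm GL}_1(q)$ has order $(q-1)/j$ for some $j$. Its $j$ orbits on $N\setminus\{1\}$ are permuted transitively by $L$, so $j$ divides $k$. Choose a cyclic subgroup $A\le C$ of odd order $(q-1)/2j$ that maps into ${\rm GL}_1(q)$. Let $\ell$ be a Zsigmondy prime divisor of $3^k-1$. Since $\ell\equiv1\pmod k$, there is a subgroup $K\le A$ of order $\ell$. Every nontrivial irreducible $\F_3K$-module has dimension $k$.

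\smallskip
{\it Claim. Let $B$ be $K$ or $A$. If $Y^\epsilon$ has a trivial $B$-composition factor, then $N$ is a $B$-composition factor of $Y^{-\epsilon}$.}

By coprime action there is an element $x\in C_Q(B)\setminus N$ with $x^y=x^\epsilon$. Consider the $B$-homomorphism $g\mapsto[x,g]$ from $D(x)\cap Q$ to $N$. If it were trivial, then $q$ would divide $|D(x):D(x)\cap Q|$, and hence $|L|$. So it is onto. Its kernel contains $N$, and $[x,g^y]=[x^\epsilon,g]^y=[x,g]^{-\epsilon}$. Thus $Q/N$ has a section that is $B$-isomorphic to $N$ and on which $y$ acts as $-\epsilon$. This proves the claim.
\smallskip

Since $\dim Y^-=k+1$, the group $K$ has a trivial factor on $Y^-$. Hence $N$ is a $K$-factor of $Y^+$, and $|U|$ is $q$ or $3q$.

Suppose that $|U|=q$. Then $|L|_3=3$ and $C_U(K)=1$. As $UK$ is normal in $C$, the Frattini argument gives $N_C(K)\cong L$, so $C$ has an element $g\notin Q$ of order $3$. It acts on $N$ semilinearly, with a field automorphism of order $3$. By the independence of field automorphisms, $1+g+g^2$ is nonzero on $N$. Hence $gN$ contains elements of orders $3$ and $9$, contrary to Lemma \ref{basic}(2).

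So $|U|=3q$, and $Q$ is a Sylow $3$-subgroup of $G$. Now $C_{Y^+}(K)$ has dimension $1$, and $A$ centralizes it because $|A|$ is odd. By the claim, $N$ is an $A$-factor of $Y^-$. The other factor of $Y^-$ has dimension $1$ and is therefore trivial, so $N$ is also an $A$-factor of $Y^+$. Thus the $A$-composition factors of $Q$ are three copies of $N$ and two trivial modules.

Let $M=[Q,A]$, so that $N\le M$ and $|Q:M|\le9$. Every $A$-factor of $M/M'$ is isomorphic to $N$. Hence every factor of $M'/[M',M]$ is a factor of $N\otimes_{\F_3}N$. A generator of $A$ has eigenvalues $\alpha^{3^c}$ on $N$, where $\alpha$ has order $|A|$. By Lemma \ref{digits}, no factor of $N\otimes_{\F_3} N$ is trivial or isomorphic to $N$. Therefore $M'=[M',M]$, and $M$ is abelian. For $x\in M\setminus N$ we obtain $q\le|G:C_G(x)|_3\le9$, which contradicts $k\ge3$.
\end{proof}

\section{Large orbits}

We turn to Theorem \ref{nongagola}, beginning with a result on linear groups. We use the theorem of van Lint \cite{vanLint} (see also \cite{Tiet}) on perfect codes. It states that if a perfect $2$-error-correcting code with more than one word has length $l$ over an alphabet of prime power size $w$, then $(l,w)$ is $(5,2)$ or $(11,3)$.

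\begin{lemma}\label{orbit}
Let $H$ act irreducibly on an elementary abelian $p$-group $V$. Let $\mathcal O$ be an orbit of size $t$, put $u=|V|-t$, and assume that $t>u>1$.
\begin{enumerate}
\item $2t<(u-1)^2$.
\item If $\mathcal O$ is a regular orbit, then $4t\le(u-1)^2$. Equality implies that $u=2w-1$ for a power $w$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V$ additively and let $X=V\setminus\mathcal O$. Since $\mathcal O$ is the only orbit of its size, $X$ is closed under multiplication by scalars. Let $s$ be the number of unordered pairs $\{x,y\}\subseteq X$ whose sum is a given element of $\mathcal O$. In such a pair, $x$ and $y$ are linearly independent. By irreducibility $X$ is not a subspace, so $s\ge1$. Also $st\le\binom{u-1}2$. This proves (1), and it proves (2) with strict inequality if $s\ge2$. Assume from now on that $\mathcal O$ is regular and that $s=1$.

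Suppose that $x,y\in X$ and $x+y\in\mathcal O$. We show that $z=ax+by$ lies in $\mathcal O$ for all nonzero scalars $a,b$. If $z\in X$, then
$$
x+y=b^{-1}z+(1-ab^{-1})x
$$
is a second decomposition of $x+y$, since $b^{-1}z\notin\{x,y\}$. This contradicts $s=1$. It follows that if $x$, $y$ and $x+y$ lie in $X$, then $\langle x,y\rangle\subseteq X$.

For nonzero $x,y\in X$, write $x\sim y$ if $x+y\in X$. This relation is transitive. Indeed, suppose that $x\sim y\sim z$ and $x+z\in\mathcal O$. Then $x+z=(x+y)+(z-y)$ with both summands in $X$, so $x+y=z$. This puts $x+z$ in $\langle x,y\rangle\subseteq X$, a contradiction. Thus $\sim$ is an equivalence relation, and its classes, with $0$ adjoined, are subspaces $W_1,\dots,W_l$, where $l\ge2$. The elements of $\mathcal O$ are precisely the sums of two nonzero vectors from different $W_i$, and each arises once.

If $l=2$, then $t=(|W_1|-1)(|W_2|-1)$ and $u-1=(|W_1|-1)+(|W_2|-1)$, and (2) follows.

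Let $l\ge3$. The group $H$ is transitive on the pairs $\{W_i,W_j\}$, so all $W_i$ have the same order $w$. The addition map $W_1\times\dots\times W_l\to V$ restricts to a bijection on the words of weight at most $2$. Its kernel is therefore a perfect $2$-error-correcting code with more than one word. If $(l,w)=(5,2)$, then $H$ has order $10$ and acts regularly on the pairs from a set of size $5$. This is impossible, since an involution fixes a pair. If $(l,w)=(11,3)$, then $|V|=3^5$ and $|H|=220$. Here $H$ is faithful on $V$ and has a normal subgroup of order $11$, which is irreducible on $V$. So $H\le\Gamma{\rm L}_1(3^5)$, a group of order $1210$. This is again impossible.
\end{proof}

\section{Simple groups}

For a group $S$ and a subset $\Omega\subseteq\Irr(S)$, put $m(\Omega)=\sum_{\varphi\in\Omega}\varphi(1)^2/|S|$. The use of the Steinberg character in the next proof follows \cite{HLS}, and the branching argument is of the kind used in \cite{LMT}.

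\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group, let $\Omega$ be an orbit of ${\rm Aut}(S)$ on $\Irr(S)$, and write $m=m(\Omega)$. Then $m\le1/2$ or $1-m\ge2|S|^{-1/4}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.4]{HLS}, $2\varphi(1)^2<|S|$ for all $\varphi\in\Irr(S)$. So we may assume that $|\Omega|>1$.

{\it Alternating groups $A_n$ with $n\ge7$.} Here $\Omega$ consists of the two constituents of the restriction of some $\xi\in\Irr(S_n)$, and $m=\xi(1)^2/n!$. Let the diagram of $\xi$ have $r$ removable boxes, so that it has $r+1$ addable boxes and $n\ge r(r+1)/2$. By the branching rule, $(\xi_{S_{n-1}})^{S_n}-r\xi$ is a sum of at most $r(r+1)$ distinct irreducible characters other than $\xi$. Their degrees add up to $(n-r)\xi(1)$, so the squares of their degrees add up to at least $(n-r)^2\xi(1)^2/r(r+1)$. This is at least $\xi(1)^2$, because $n-r\ge r+1$. Hence $m\le1/2$.

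{\it Groups of Lie type in characteristic $p$.} The Steinberg character is invariant, so it is not in $\Omega$, and $1-m\ge|S|_p^2/|S|$. It suffices that $|S|_p^8\ge16|S|^3$. Suppose first that $S$ is not a Suzuki or Ree group. Let $q$ be its field parameter, let its algebraic group have rank $n$ and $\nu$ positive roots, and let $z$ be the order of its group of outer diagonal automorphisms. Then $|S|_p=q^\nu$ and $|S|<q^{2\nu+n}/z$, so it suffices that $q^{2\nu-3n}z^3\ge16$. In view of $\PSL_4(2)\cong A_8$ and $\PSU_4(2)\cong{\rm PSp}_4(3)$, this leaves only $\PSL_2(q)$, and $\PSL_3(q)$ and $\PSU_3(q)$ with $z=1$. For ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$, the values of $|S|_p$ are $q^2$, $q^3$ and $q^{12}$, while $|S|$ is less than $q^5$, $q^7$ and $q^{26}$. This leaves only ${}^2B_2(8)$ and the Tits group.

Write $q=p^a$. In $\PSL_2(q)$ the characters of degree $q\pm1$ are invariant under diagonal automorphisms, so the squares of the degrees in any orbit add up to at most $a(q+1)^2$. Thus $m\le za(q+1)/q(q-1)$, which is at most $1/2$ unless $q\in\{4,5,9\}$. In $\PSL_3(q)$ and $\PSU_3(q)$ with $z=1$, we have $|\Omega|\le2a$, and all degrees are at most $(q+1)(q^2+q+1)$ by \cite{SiFr}. Thus
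$$
m\le\frac{2a(q+1)(q^2+q+1)}{q^3(q-1)^2},
$$
which is at most $1/2$ for $q\ge5$. Recall also that $\PSL_3(2)\cong\PSL_2(7)$.

{\it The remaining groups.} We use \cite{Atlas}. For each group below, the last row gives the largest value of $\sum\varphi(1)^2$, taken over all characters of one repeated degree.
$$
\begin{array}{c|cccccc}
S&A_5&A_6&\PSL_3(3)&\PSU_3(3)&\PSU_3(4)&{}^2B_2(8)\\ \hline
|S|&60&360&5616&6048&62400&29120\\
\text{sum}&18&128&2028&2048&22500&12675
\end{array}
$$
For the Tits group and the sporadic groups with outer automorphisms, $|\Omega|=2$, and every repeated degree $\varphi(1)$ satisfies $4\varphi(1)^2<|S|$. In all of these cases $m<1/2$.
\end{proof}

\begin{corollary}\label{nonabelian}
If $d>e$ and $G$ has a nonabelian minimal normal subgroup, then $4d<(e-1)^2$.
\end{corollary}

\begin{proof}
Let $N=S^k$ be such a subgroup, and let $\mu=m(\Lambda)$, where $\Lambda$ is the set of irreducible constituents of $\chi_N$. The squares of the degrees of the irreducible characters of $G$ over $\Lambda$ add up to $\mu|G|$. So $\mu\ge d/(d+e)>1/2$.

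Choose an ${\rm Aut}(S)$-orbit $\Omega$ containing a tensor factor of a member of $\Lambda$, and let $m=m(\Omega)$. All members of $\Lambda$ have the same number $j\ge1$ of factors in $\Omega$. Hence $\mu\le P_j$, where $P_i=\binom ki m^i(1-m)^{k-i}$. If $j<k$, then
$$
\frac{P_{j-1}P_{j+1}}{P_j^2}=\frac{j(k-j)}{(j+1)(k-j+1)}\ge\frac14 .
$$
This gives $P_{j-1}+P_{j+1}\ge P_j$, and so $P_j\le1/2$, a contradiction. Thus $j=k$ and $1/2<\mu\le m$. By Lemma \ref{simple} and the inequality $|S|\le|G|<(d+e)^2$,
$$
\frac e{d+e}\ge1-m\ge2|S|^{-1/4}>\frac2{\sqrt{d+e}} .
$$
Therefore $4d<e^2-4e$.
\end{proof}

\section{Groups without a Gagola character}

Clifford theory now reduces Theorem \ref{nongagola} to the last two sections. Reductions of this kind go back to \cite{Snyder} and \cite{Isaacs}.

\begin{proof}[Proof of Theorem \ref{nongagola}]
If $d\ge e$, then $|G:\ker\chi|>d^2\ge|G|/2$, so $\chi$ is faithful.

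Suppose first that $d\le e$. Then $(e-1)^2\le4e$, so $e\le5$, and $(d,e)$ is one of $(2,3)$, $(3,4)$, $(4,5)$, or $d=e\le5$. The first three pairs are allowed by the theorem. If $d=e$ is $3$ or $5$, then $G$ has an abelian subgroup of index $2$, which is impossible. If $d=e$ is $2$ or $4$, then $G$ has a central subgroup $N$ of order $2$, and $d^2=|G|-|G:N|$. So $\chi$ is a Gagola character, contrary to hypothesis.

Now suppose that $d>e$, and let $N$ be a minimal normal subgroup. It is abelian by Corollary \ref{nonabelian}. Let $\lambda\ne1_N$ be a constituent of $\chi_N$, with stabilizer $T$. Put $t=|G:T|$ and $u=|N|-t\ge1$. The Clifford correspondent of $\chi$ has degree $f=d/t$. By It\^o's theorem $f$ divides $|T:N|$, and by Frobenius reciprocity $f^2\le|T:N|$. Write $|T:N|=f(f+c)$ with an integer $c\ge0$. Then $d+e=|N|(f+c)$, that is,
$$
d=tf,\qquad e=uf+(t+u)c .
$$

If $c\ge1$, then $e\ge f+t+1\ge2\sqrt d+1$. Our hypothesis forces equality. Hence $u=c=1$ and $f=t=|N|-1$, and the conclusion holds with $q=|N|$.

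Let $c=0$. Then $\chi$ is the only irreducible character over $\lambda$. Since $\chi$ is not a Gagola character, $u>1$. Since $d>e$, we have $t>u$. So Lemma \ref{orbit} applies to the action of $G/N$ on $\Irr(N)$. If $f\ge2$, then
$$
4d<2f(u-1)^2\le f^2(u-1)^2<(e-1)^2,
$$
a contradiction. Thus $f=1$ and $T=N$, so the orbit of $\lambda$ is regular, with $d=t$ and $e=u$. Lemma \ref{orbit}(2) completes the proof.
\end{proof}

\section{Extremal groups: $p$ odd}

Suppose that $|G|=e^4-e^3$. Then $d=e^2-e$, so by Theorem \ref{nongagola} there is a $p$-Gagola pair $(G,N)$ with $q=e$. (This is also \cite[Theorem 7.2]{HLS}.) The group $L$ is transitive on $N\setminus\{1\}$, and its point stabilizers are $p$-groups.

The following is part of Gagola's determination of $L$ in \cite[Section 5]{Gagola}. It can also be read from Hering's list of the transitive linear groups \cite[Appendix 1]{Liebeck}, by keeping those whose point stabilizers are $p$-groups.

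\begin{lemma}\label{list}
If $(G,N)$ is a $p$-Gagola pair and $G$ is not solvable, then one of the following holds:
\begin{enumerate}
\item $q=r^2$ with $r=p^a\ge4$, and $L$ has a normal subgroup $L_0=\SL_2(r)$ acting naturally on $N$, whose index is a power of $p$ dividing $a$;
\item $q=3^4$ or $3^6$, $|L|_3=3$, and $L$ has a normal subgroup $L_0$ isomorphic to $\SL_2(5)$ or $\SL_2(13)$, respectively;
\item $q=p^2$ with $p$ odd, and $p$ does not divide $|L|$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{extodd}
Let $(G,N)$ be a $p$-Gagola pair with $p$ odd and $q=e$. If $G$ is not solvable, then $q=25$ and $L=\SL_2(5)$.
\end{theorem}

\begin{proof}
Use the notation of Lemma \ref{odd}. Then $|C|_p=q$ and $|U|=q/|L|_p$, and Lemma \ref{list} shows that $U>1$.

\smallskip
{\it Step 1: A nonsingular pairing.} Let $x\in I\setminus N$. A Sylow $p$-subgroup of $C\cap D(x)$ is transitive on $xN$, so it is regular on $xN$ and is a Sylow subgroup of $C$. Hence it contains $U$, and we have the following.
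\begin{equation}\label{semireg}
\text{Every $p$-subgroup of $C\cap D(x)$ is semiregular on $xN$.}
\end{equation}
In particular, $u\mapsto[x,u]$ embeds $U$ in $N$, so $U$ is elementary abelian.

Let $M=\langle I\rangle$ and $Z=C_M(y)\le U$. Then $M=IZ$, and $U$ centralizes $M/N$. Put $W=M/ZN$. As $y$ has no nontrivial fixed points on $W$, this group is abelian. The natural map from the cosets of $N$ in $I$ to $W$ is a $C$-equivariant bijection, so $|W|=q$. For $u\in U$, the map $m\mapsto[m,u]$ induces a homomorphism $A_u\colon W\to N$, which by \eqref{semireg} is an isomorphism when $u\ne1$. Thus $u\mapsto A_u$ is an $L$-equivariant embedding of $U$ in ${\rm Hom}(W,N)$.

\smallskip
{\it Step 2: We are in case (1) of Lemma \ref{list}.} In case (3), $|U|=p^2$. For $1\ne v\in U$, the maps $A_u\circ A_v^{-1}$ form a $2$-dimensional subspace of ${\rm End}(N)$ that contains the identity and whose nonzero elements are invertible. This subspace is a field, and so it does not depend on $v$. Hence $L$ normalizes it, and $L\le\Gamma{\rm L}_1(p^2)$ is solvable, a contradiction.

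In cases (1) and (2), $|U|<q$, and we claim that the quasisimple group $L_0$ centralizes $U$. If $k=2$, then $U$ is cyclic and this is clear. If $k>2$, then $L_0$ is generated by elements whose order is a Zsigmondy prime divisor of $p^k-1$, and these act trivially on $U$. It follows that each $A_u$ with $u\ne1$ is an $L_0$-isomorphism. So $U$ embeds in the field ${\rm End}_{L_0}(N)$, whose order is at most $\sqrt q$ since $L_0$ is irreducible and nonabelian. This excludes case (2), where $|U|=q/3$.

\smallskip
{\it Step 3: If $p\ge5$, then $r=5$.} Identify $W$ with $N$ by one of the maps $A_u$. Let $C_0$ be the preimage of $L_0$ in $C$, so that $U$ is central in $C_0$. Let $R$ be a Sylow $p$-subgroup of $C_0$, and put $W_1=C_W(R)$ and $N_1=C_N(R)$. For $w\in W_1$ and $g\in R$, choose $x\in I$ with image $w$, and define
$$
b(w,g)=[x,g]N_1\in N/N_1 .
$$
This is well defined and additive in $g$, because $R$ centralizes $N/N_1$. It is additive in $w$, because $M=IZ$ and $R$ centralizes $Z$. It vanishes for $g\in U$, because $A_g(W_1)\le N_1$. If $w\ne0$, then by \eqref{semireg} there are $|R|=r|U|>|N_1|$ commutators $[x,g]$ with $g\in R$. So $b(w,\cdot)$ is nonzero.

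Identify $W_1$, $R/U$ and $N/N_1$ with $\F_r$, in such a way that the element $g$ with parameter $t$ induces multiplication by $t$ as the map $g-1\colon N/N_1\to N_1$. The diagonal matrices in $L_0$ then give
$$
b(\tau w,\tau^2t)=\tau^{-1}b(w,t)\qquad(\tau\in\F_r^\times).
$$
A biadditive map $\F_r\times\F_r\to\F_r$ is uniquely a linear combination of the monomials $w^{p^i}t^{p^j}$ with $0\le i,j<a$. Hence $r-1$ divides $p^i+2p^j+1$ for some such $i,j$, and $r-1\le3r/p+1$. For $p\ge5$ this forces $r=5$, and then $L=L_0$.

\smallskip
{\it Step 4: If $p=3$, then $M$ is abelian.} The group $M$ has class at most $3$, and $M'$ lies in the elementary abelian group $ZN$. So for $x,x'\in M$,
\begin{equation}\label{cube}
(xx')^3=x^3x'^{\,3}\,[[x',x],\,xx'^{-1}] .
\end{equation}
Taking $x'\in ZN$, we see that $x^3$ depends only on the image of $x$ in $W$. For $x\in I$ we have $x^3\in I\cap ZN=N$. Thus cubing induces an $L_0$-equivariant map $W\to N$. The stabilizer in $L_0$ of a vector $w\ne0$ fixes only $\F_rw$, and $L_0$ is transitive on the nonzero vectors. So this map is $w\mapsto\alpha w$ for a constant $\alpha\in\F_r$. It is additive, and hence the commutator in \eqref{cube} is always trivial.

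Suppose that $[x',x]\in zN$ with $1\ne z\in Z$. Since $A_z$ is injective, $xx'^{-1}\in ZN$. But then $[x',x]\in N$, a contradiction. So $M/N$ is abelian, and therefore it is inverted by $y$. Thus $Z=1$, and $M=I$ is abelian.

\smallskip
{\it Step 5: $p\ne3$.} Otherwise $r\ge9$. Write $M$ additively, and fix $0\ne w\in W_1$. Let $g\in R$ have parameter $t\ne0$, and let $\delta=g-1\in{\rm End}(M)$. Choose $m\in M$ such that $x=\delta m$ has image $w$. The image of $m$ is not in $W_1$. Since $\delta x\in N$,
$$
(g^3-1)m=(\delta^3+3\delta^2+3\delta)m=\delta(\delta x)+3x\in N_1 .
$$
Now $g^3\in U$, and for $1\ne u\in U$ the map $A_u$ sends $W\setminus W_1$ into $N\setminus N_1$. Hence $g^3=1$, and the displayed element is zero. That is, $t\,b(w,t)=-\alpha w$ for all $t\ne0$.

Since $b(w,\cdot)$ is additive and nonzero, it follows that $(s+t)^{-1}=s^{-1}+t^{-1}$ whenever $s$, $t$ and $s+t$ are nonzero. In characteristic $3$ this equation says $(s-t)^2=0$, so it fails for $s\ne\pm t$. This is the final contradiction.
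\end{proof}

\section{Extremal groups: $p=2$ and examples}

For $p=2$ we produce an involution that violates Lemma \ref{even}(1). This strategy comes from \cite[Section 7]{Lewis}.

\begin{theorem}\label{exteven}
Let $(G,N)$ be a $2$-Gagola pair with $q=e$. If $G$ is not solvable, then $q=16$, and $L$ has a normal subgroup $\SL_2(4)$ of index at most $2$.
\end{theorem}

\begin{proof}
We are in case (1) of Lemma \ref{list}, and we must exclude $r\ge8$. Assume that $r\ge 8$. Then $L_0$ is simple with trivial Schur multiplier, so every central extension of $L_0$ splits. Let $G_0$ be the preimage of $L_0$ in $G$. By Lemma \ref{even}, the group $V=Q/N$ is elementary abelian and contains all involutions of $G/N$. Also $r\le|L|_2<q$, so $1<|V|=q^2/|L|_2\le r^3$.

Let $T\le L_0$ be cyclic of order $r+1$, and let $X$ be a nontrivial irreducible $\F_2L_0$-module. The group $T$ has an element of prime power order, modulo which $2$ has order $2a$: use a Zsigmondy prime, or $9$ if $r=8$. Hence $|X|\ge r^2$. By \cite{BrNe}, the absolutely irreducible constituents of $X$ are tensor products of distinct Galois twists of the natural module. So the eigenvalues of a generator of $T$ have the form $\zeta^n$, where $\zeta$ has order $r+1$ and $n=\sum\pm2^i$, summed over a nonempty subset of $\{0,\dots,a-1\}$. As $0<|n|<r$, we have $C_X(T)=0$.

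Suppose that $L_0$ fixes $zN$ for some $z\in Q\setminus N$. Then $[z,Q]$ is an $L_0$-submodule of $N$. It is nontrivial, since otherwise $q$ would divide $|D(z):Q|$ and hence $|L|$. So $Q$ is transitive on $zN$. It follows that $G_0=QC_{G_0}(z)$, and that the submodule $C_Q(z)/N$ has order $|V|/q\le r$. All composition factors of this submodule are trivial, so the perfect group $L_0$ centralizes it. Thus $C_{G_0}(z)/N$ is a central extension of $L_0$. It splits, and we obtain an involution of $G/N$ outside $V$.

Therefore a minimal $L_0$-submodule $X$ of $V$ is nontrivial. Then $|V:X|\le r$, so $L_0$ centralizes $V/X$, and $(G_0/N)/X$ splits over $V/X$. A complement contains a dihedral group of order $2(r+1)$. By Lemma \ref{split}, the preimage of this dihedral group in $G/N$ splits over $X$. Again there is an involution outside $V$, a contradiction.
\end{proof}

Both surviving values of $e$ are realized by the binary icosahedral group.

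\begin{proof}[Proof of Theorem \ref{extremal}]
By Theorems \ref{extodd} and \ref{exteven}, only existence remains. Let $\mathfrak o=\mathbb Z[(1+\sqrt5)/2]$, and let $\mathfrak p$ be the prime $(2)$ or $(\sqrt5)$, whose residue field has order $r=4$ or $5$. The group $\Gamma=\SL_2(5)$ consists of elements of norm $1$ in the algebra of Hamilton quaternions over $\mathbb Q(\sqrt5)$. This algebra splits at every finite prime, so $\Gamma$ embeds in $\SL_2(\mathfrak o_{\mathfrak p})$. For $g\in\Gamma\setminus\{\pm1\}$, the number $2-{\rm tr}(g)$ is one of
$$
1,\quad2,\quad3,\quad(3\pm\sqrt5)/2,\quad(5\pm\sqrt5)/2,
$$
and none of these is in $\mathfrak p^2$.

Let $R=\mathfrak o/\mathfrak p^2$. Then $\Gamma$ embeds in $\SL_2(R)$. Let $H\le{\rm GL}_2(R)$ be generated by $\Gamma$ and the $r$ scalars $u\in1+\mathfrak pR$. These scalars include $-1$ exactly when $r=4$. Hence $|H|$ is $240$ or $600$, and in both cases $|H|=r^4-r^2$.

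Suppose that $ug\in H$ fixes a vector $v\in R^2\setminus\mathfrak pR^2$. Since $v$ is part of a basis,
$$
0=\det(ug-1)=(u-1)^2+u(2-{\rm tr}(g))=u(2-{\rm tr}(g)) .
$$
So $g=\pm1$, and the scalar $ug$ is $1$. Thus $H$ has a regular orbit on $R^2$. Let $V$ be the dual of the abelian group $R^2$. Then $V\rtimes H$ is nonsolvable, has order $r^4|H|$, and has an irreducible character of degree $d=|H|$. Here $e=r^4-|H|=r^2$ and $d=e^2-e$, as required.
\end{proof}

\section{The bound $e^4-e^3$ without the classification}

The proof of Corollary \ref{divides} is elementary. We close by combining it with a refinement of the method of Durfee and Jensen \cite{DuJe}, who studied the case in which all of the integers $k_\psi$ below vanish. This gives the theorem of \cite{HLS} with no information about simple groups.

\begin{theorem}
If $e>1$, then $d\le e^2-e$, and so $|G|\le e^4-e^3$.
\end{theorem}

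\begin{proof}
Suppose that $d>e^2-e$. Then $d>e$, so $\chi$ is the only irreducible character of degree $d$, and it is real. Let $\psi$ and $\varphi$ run over $\Irr(G)\setminus\{\chi\}$, so that $\sum\psi(1)^2=de$. Put $k_\psi=\psi(1)-[\chi\psi,\chi]$. We have $[\chi\psi,\varphi]=[\chi,\overline\psi\varphi]\le\psi(1)\varphi(1)/d$, strictly so when $\varphi=1_G$. Hence
\begin{equation}\label{kpsi}
0\le k_\psi d=\sum_\varphi[\chi\psi,\varphi]\varphi(1)<\psi(1)e .
\end{equation}
Let $\kappa=\sum k_\psi\psi$, and let $\rho$ be the regular character. Then $\kappa=\rho-\chi^2-(e-s)\chi$ for some integer $s$, and $\kappa(1)=sd$. By \eqref{kpsi}, $0\le sd<e^2<2d$, so $s$ is $0$ or $1$.

If $s=0$, then $\chi(g)\in\{0,-e\}$ for $g\ne1$. Each element $g$ with $\chi(g)=-e$ is in the kernel of $\rho-d\chi$, and hence in the kernel of every $\psi$. So these elements form a single class, and $\chi$ is a Gagola character. By Corollary \ref{divides}, $d=e(q-1)\le e^2-e$, a contradiction.

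Let $s=1$. By \eqref{kpsi}, $[\kappa,\kappa]<e\kappa(1)/d=e$, so $[\kappa,\kappa]\le e-1$. Write $\sigma_i=\sum_{g\ne1}\chi(g)^i$. Then $\sigma_2=de$, and $[\kappa,\chi]=0$ gives $\sigma_3=d(d-e^2+e)>0$. Therefore
$$
|G|[\kappa,\kappa]=d^2+\sigma_4+2(e-1)\sigma_3+(e-1)^2\sigma_2>d^2+(e-1)\sigma_3+(e-1)^2de=d^2e .
$$
It follows that $(d+e)(e-1)>de$. This says that $d<e^2-e$, a contradiction.
\end{proof}

\end{document}
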